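\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\End}{End}
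\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Limits of direct sums with three or more summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Centroids, direct sums, tensors, degenerations, resultants, NP-hardness.}
\subjclass[2020]{Primary 14N07; secondary 15A69, 68Q17}

\begin{document}

\begin{abstract}
By Mammana's theorem and its extension to tensors, limits of direct sums with two summands are detected by one rank computation. We prove that two is the only number of summands for which such a criterion exists. For every $n\geq3$ and every Segre--Veronese format of order at least three, the resultant hypersurface is a linear section, of polynomial size, of the variety of limits of direct sums with $n$ summands. Hence membership is NP-hard, and every description of this variety needs polynomials of degree exponential in a power of the dimension. For forms of degree at least six, such a section exists even among forms sharing one fixed centroid of the least possible dimension. The proofs rest on an exact criterion, valid for any number of summands, for tensors with a large general part.
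\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper answers three related questions about limits of direct sums with a fixed number of summands:
\begin{enumerate}
\item whether they can be recognised efficiently;
\item whether they can be described by equations of small degree;
\item whether they are determined by the centroid.
\end{enumerate}

We work over an algebraically closed field $\kk$ of characteristic zero. A \emph{format} is a tuple $\bd=(d_1,\dots,d_e)$ of positive integers. We always assume that its \emph{order} $d=d_1+\dots+d_e$ is at least three. A tensor of this format is an element of $S^{d_1}V_1\ot\cdots\ot S^{d_e}V_e$. For $e=1$ it is a form of degree $d$.

\subsection{Direct sums and their limits}
A tensor is a \emph{direct sum with $n$ summands} if, in suitable coordinates, it is a sum of $n$ nonzero tensors in pairwise disjoint sets of variables. Let $\calD_n$ be the Zariski closure of the set of such tensors, so that $\calD_2\supseteq\calD_3\supseteq\cdots$. A tensor is \emph{concise} if it depends on all the variables.

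A concise tensor $T$ has a finite commutative algebra $\Cen_T$ attached to it, the \emph{centroid}, which is computed by solving linear equations. For forms it goes back to Harrison~\cite{Har}. Direct sum decompositions of $T$ correspond to idempotents of $\Cen_T$, so they are easy to find. Limits with two summands are just as easy.

\begin{teo}[{\cite{Mam,Kle,BBKT} for forms, \cite[Theorem~1.2]{CFJ} in general}]\label{thm:two}
A concise tensor $T$ lies in $\calD_2$ if and only if $\dim\Cen_T\geq2$. Equivalently, its apolar ideal has a minimal generator of degree $\bd$.
\end{teo}

For more summands, $\dim\Cen_T\geq n$ is necessary for $T\in\calD_n$. An element of $\Cen_T$ whose minimal polynomial has degree $n$ is sufficient, see \cite[Chapter~4]{Kle} and \cite[Theorem~1.10 and Section~5]{CFJ}. Kleppe~\cite{Kle} asked whether a form $F$ always lies in $\calD_n$ for $n=\dim\Cen_F$. He proved this in at most four variables and gave counterexamples in more variables. Two problems remain. The first is \cite[Problem~2]{CFJ}.

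\begin{problem}\label{prob:criterion}
Find an analogue of Theorem~\ref{thm:two} for $n\geq3$ summands.
\end{problem}

\begin{problem}\label{prob:centroid}
Decide whether the centroid, together with its action on the variables, determines the largest $n$ such that $T\in\calD_n$.
\end{problem}

Canino, Flavi and Jelisiejew point out that Problem~\ref{prob:criterion} includes the description of a secant variety when $n$ equals the number of variables. This says nothing about a fixed $n$, and the case $n=3$ has been open. We settle both problems in the negative, for every fixed $n\geq3$.

\subsection{Arbitrary formats}
Let $f=(f_1,\dots,f_s)$ be a system of quadratic forms in $N$ variables. We call it \emph{solvable} if the $f_i$ have a common zero in $\PP^{N-1}$. For $s=N$ the solvable systems form the resultant hypersurface. A map $f\mapsto T_f$ is \emph{explicit} if it is affine-linear in the coefficients of $f$, is defined over $\mathbb{Q}$, and can be written down in time polynomial in $N$ and $s$. Here the format and $n$ are fixed.

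\begin{teo}[Section~\ref{sec:formats}]\label{thm:main}
Fix a format $\bd$ and an integer $n\geq3$. For all $N,s\geq1$ there is an integer $m=O(s^2N^{4n-8})$ and an explicit map
\[
f\longmapsto T_f\in S^{d_1}\kk^m\ot\cdots\ot S^{d_e}\kk^m
\]
whose values are concise and have isomorphic centroids, such that the following are equivalent:
\begin{enumerate}
\item the system $f$ is solvable;
\item $T_f$ is a limit of direct sums with $n$ summands;
\item $T_f$ is a limit of direct sums with three summands.
\end{enumerate}
Any larger $m$ can be used as well.
\end{teo}

The theorem gives two obstructions to Problem~\ref{prob:criterion}. The second one is unconditional.

\begin{cor}\label{cor:main}
Fix a format $\bd$ and an integer $n\geq3$.
\begin{enumerate}
\item It is NP-hard to decide whether a concise tensor with rational coefficients lies in $\calD_n$. It is even NP-hard to distinguish tensors in $\calD_n$ from tensors outside $\calD_3$. So the largest number of summands in a limit is NP-hard to approximate within any constant factor.
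\item Let $E_1,\dots,E_k$ be polynomials on $S^{d_1}\kk^m\ot\cdots\ot S^{d_e}\kk^m$. Suppose that membership of a concise tensor in $\calD_n$ depends only on which of the $E_i$ vanish at it. If $m$ is large, then some $E_i$ has degree at least $2^{\eps m^{1/(4n-6)}}$, where $\eps>0$ does not depend on $m$.
\end{enumerate}
\end{cor}

For comparison, Theorem~\ref{thm:two} describes $\calD_2$ by minors of degree at most $em^2$. Part (2) excludes, for $n\geq3$, every criterion built from the ranks of matrices of polynomial size whose entries have polynomial degree.

\subsection{The smallest possible centroid}
The centroids in Theorem~\ref{thm:main} are large. One might hope that the only difficulty is to choose a suitable subalgebra, and that the case $\dim\Cen_T=n$ is tractable. The next result shows that it is not, and it answers Problem~\ref{prob:centroid}.

\begin{teo}[Section~\ref{sec:small}]\label{thm:small}
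Fix $d\geq6$ and $n\geq3$. For all $N,s\geq1$ there is an integer $m=O(s^2N^4)$ and an explicit map $f\mapsto F_f\in S^d\kk^m$ with the following properties.
\begin{enumerate}
\item All the forms $F_f$ are concise. Their centroids are one and the same subalgebra of $\End(\kk^m)$, isomorphic to $\kk[x,y]/(x,y)^2\times\kk^{n-3}$.
\item $F_f$ is a limit of direct sums with $n$ summands if and only if $f$ is solvable.
\end{enumerate}
\end{teo}

Thus one apolar generator of top degree always produces a limit with two summands. With exactly two such generators, the existence of a limit with three summands is already NP-hard.

\subsection{An exact criterion}
Both theorems follow from a positive result, which characterises $\calD_{n+1}$ on a large class of tensors. We state it here for forms. Write $\partial H$ for the span of the first partial derivatives of $H$.

\begin{teo}[Lemma~\ref{lem:exists}, Theorem~\ref{thm:criterion}]\label{thm:introcrit}
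Let $\mathbf y$ be a set of $c$ variables. Let $q_1,\dots,q_k$, with $k\leq c$, be linearly independent forms of degree $d-1$ in $\mathbf y$. Let $G(\mathbf y,\mathbf z)$ be a general form of degree $d$ in at least $8c+5$ variables. For $n\geq1$ the following are equivalent:
\begin{enumerate}
\item $\sum_i x_iq_i(\mathbf y)+G(\mathbf y,\mathbf z)$ is a limit of direct sums with $n+1$ summands;
\item $\an{q_1,\dots,q_k}$ contains a limit of spaces $\partial H_1\oplus\cdots\oplus\partial H_n$, where the $H_l$ are nonzero forms of degree $d$ in $\mathbf y$.
\end{enumerate}
\end{teo}

For $n=1$ the limit in (2) can be omitted, and one recovers Mammana's normal form. For $n=2$ two gradient spaces have to fit into one space independently. This is where the difficulty arises.

The degeneration in (2)$\Rightarrow$(1) is Mammana's, applied to $n$ forms at once. The new point is the converse. To encode a system of equations we use two known devices. Moment matrices create a gap between rank one and large rank; see \cite{GRT} for a version over finite fields. Wronskians compress matrices while preserving rank, as in \cite{GK,FG}. We prove the versions that we need.

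We do not know whether Theorem~\ref{thm:small} holds for $3\leq d\leq5$ or in other formats. Also, our examples have many more variables than summands, so we make no claim about secant varieties.

\section{Preliminary notions}

\subsection{Notation}
We write $S^{\bd}V_\bullet=S^{d_1}V_1\ot\cdots\ot S^{d_e}V_e$, and $S^{\bd}V$ if all $V_j$ equal $V$. A tensor $T\in S^\bd V_\bullet$ is a multihomogeneous polynomial. It is also a multilinear form with $d$ \emph{slots}, of which $d_j$ take arguments in $V_j^\vee$. If a slot $a$ belongs to the $j$-th factor, we also write $V_a$ for $V_j$. A form $F\in S^dV$ can be regarded as a tensor of any format of order $d$, and a direct sum of forms is then a direct sum in that format.

The $j$-th \emph{gradient space} of $T$ is
\[
\partial_jT=\{\partial_vT\mid v\in V_j^\vee\}.
\]
The smallest subspaces $L_j\subseteq V_j$ with $T\in S^\bd L_\bullet$ are the spaces of \emph{essential variables}, and $\dim L_j=\dim\partial_jT$. For a form $F$ we write $\partial F$ and $L(F)$. The space $L(F)$ is spanned by the derivatives of $F$ of order $\deg F-1$. For $Q\subseteq S^{d-1}V$ we put
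\[
Q^{(1)}=\{H\in S^dV\mid\partial H\subseteq Q\}.
\]

\subsection{Limits}
Let $R=\kk[[t]]$ and $\KK=\kk((t))$. By the valuative criterion, $T\in\calD_n$ if and only if $T=T(0)$ for some tensor $T(t)$ over $R$ which is a direct sum with $n$ summands over $\KK$.

For a $\KK$-subspace $E\subseteq W\ot\KK$, let $\lim E\subseteq W$ be the reduction of $E\cap(W\ot R)$ modulo $t$. It has the same dimension as $E$. If an $R$-linear map $\psi$ has a reduction $\psi_0$ which is injective on $\lim E$, then $\psi$ is injective on $E$ and $\lim\psi(E)=\psi_0(\lim E)$.

\subsection{Centroids}
The centroid of a concise form $F\in S^dV$ is the algebra of all $X\in\End(V^\vee)$ such that
\[
F(Xv,v',\dots)=F(v,Xv',\dots)\qquad\text{for all }v,v'\in V^\vee.
\]
We use the following facts from \cite{CFJ}.
\begin{enumerate}
\item The map $X\mapsto F(X\cdot,\dots)$ is a bijection from $\Cen_F$ onto $(\partial F)^{(1)}$ \cite[Theorem~2.15]{CFJ}.
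\item The centroid does not change when $F$ is regarded in another format \cite[Lemma~2.11]{CFJ}.
\item The centroid of a direct sum is the product of the centroids of the summands \cite[Theorem~1.7]{CFJ}.
\end{enumerate}

\section{Tensors with an inseparable core}\label{sec:core}

In this section we prove Theorem~\ref{thm:introcrit} in every format. Fix spaces $Y\subseteq U$ with $\dim Y=c\geq1$ and $\dim U=u>3c$.

\begin{defn}
A tensor $G\in S^\bd U$ is \emph{inseparable} if the following holds. Whenever nonzero subspaces $A,B\subseteq U^\vee$, placed in two different slots, satisfy $G(A,B,Y^\perp,\dots,Y^\perp)=0$, we have $\dim A+\dim B<u-2c$.
\end{defn}

\begin{lem}\label{lem:exists}
Let $u\geq8c+5$ and $h=\lfloor(u-1)/2\rfloor$. Choose a basis $z_i$ of $U$, indexed by $-h\leq i\leq u-1-h$, whose last $c$ elements span $Y$. Then the symmetric tensor
\[
G_0=\sum_{i_1+\dots+i_d=0}z_{i_1}\ot\cdots\ot z_{i_d}
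\]
is inseparable. A general tensor in $S^\bd U$ is inseparable too.
\end{lem}

\begin{proof}
Inseparability is an open condition, because Grassmannians are projective. So it suffices to treat $G_0$.

The torus action $z_i\mapsto\tau^iz_i$ preserves $G_0$ and $Y$. Letting $\tau\to0$, we may assume that $A$ and $B$ are coordinate subspaces. We identify them with nonempty sets of indices in $[-h,h+1]$. Put $z_k^\vee$ with $-h\leq k\leq h-c$ in a third slot, and $z_0^\vee$ in the remaining slots. This shows that the sumset $A+B$ avoids the interval $[-h+c,h]$.

If $A+B$ lies on one side of this interval, then $|A|+|B|-1\leq|A+B|\leq h+c+1$.

Otherwise, pass from $(\min A,\min B)$ to $(\max A,\max B)$, each time replacing one entry by the next element of its set. At some step the sum jumps over the interval. Hence one of the sets, say $A$, has consecutive elements differing by at least $2h-c+2$. This gives $|A|\leq c+1$. Any $a\in A$ excludes $[-h+c-a,h-a]$ from $B$, which gives $|B|\leq h+c+1$.

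In both cases $|A|+|B|\leq h+2c+2$. This is less than $u-2c$, since $h\geq4c+2$.
\end{proof}

For the rest of the section let $V_j=U\oplus X_j$ with $\dim X_j\leq c$. Consider a tensor
\begin{equation}\label{eq:shape}
T=\sum_{j=1}^e\sum_i x_{j,i}\,q_{j,i}+G .
\end{equation}
Here $G\in S^\bd U$ is inseparable and $(x_{j,i})_i$ is a basis of $X_j$. For each $j$, the $q_{j,i}$ are linearly independent tensors in the variables $Y$, of multidegree $\bd$ with $d_j$ lowered by one. Let $Q_j$ be their span. Then $Q_j$ consists of the derivatives of $T$ along $U^\perp\subseteq V_j^\vee$.

\begin{lem}\label{lem:orth}
Let $a\neq b$ be slots. Let $A\subseteq V_a^\vee$ and $B\subseteq V_b^\vee$ satisfy $T(A,B,\dots)=0$ and $\dim A+\dim B\geq u$. Then $A\subseteq U^\perp$ or $B\subseteq U^\perp$. Moreover, $T$ is concise.
\end{lem}

\begin{proof}
Fill the other slots with functionals vanishing on $Y$ and on the $x$-variables. There is at least one such slot, so the first sum in \eqref{eq:shape} vanishes. Thus the restrictions $\bar A,\bar B\subseteq U^\vee$ satisfy $G(\bar A,\bar B,Y^\perp,\dots,Y^\perp)=0$. Their dimensions add up to at least $u-2c$, so one of them is zero.

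If $\partial_vT=0$, take $A=\an v$ and $B=V_b^\vee$. Then $v\in U^\perp$, and $v=0$ by the independence of the $q_{j,i}$.
\end{proof}

\begin{teo}\label{thm:criterion}
For $T$ as in \eqref{eq:shape} and $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $T\in\calD_{n+1}$;
\item there are nonzero $H_1,\dots,H_n\in S^\bd Y\ot\KK$ such that, for every $j$, the sum $\sum_l\partial_jH_l$ is direct and its limit is contained in $Q_j$.
\end{enumerate}
\end{teo}

\begin{proof}
(2)$\Rightarrow$(1). Suppose first that the $H_l$ do not depend on $t$, so that $\bigoplus_l\partial_jH_l\subseteq Q_j$. Let $(y_{j,l,i})_i$ be a basis of the essential variables of $H_l$ in the $j$-th factor. For fixed $j$, the derivatives $\partial H_l/\partial y_{j,l,i}$ are linearly independent elements of $Q_j$. After a change of basis in each $X_j$, we get
\[
T=\sum_{l=1}^n\sum_{j,i}x_{j,l,i}\frac{\partial H_l}{\partial y_{j,l,i}}+G',
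\]
where $G'$ involves only $U$ and the remaining $x$-variables. Hence $T$ is the limit, as $\eps\to0$, of
\[
\sum_{l=1}^n\eps^{-1}H_l(y_{j,l,i}+\eps x_{j,l,i})+\Bigl(G'-\eps^{-1}\sum_{l=1}^nH_l\Bigr).
\]
For general $\eps$ these $n+1$ terms are nonzero and are in disjoint variables.

In general, choose $R$-bases of the lattices of the spaces $\bigoplus_l\partial_jH_l$, and complete them to lifts of bases of the $Q_j$. This gives a tensor $T(t)=\sum x_{j,i}q_{j,i}(t)+G$ over $R$ with $T(0)=T$. The preceding construction applies to $T(t)$ over $\KK$. So the equations of $\calD_{n+1}$ vanish at $T(t)$, and hence at $T$.

(1)$\Rightarrow$(2). Let $T(t)=T_0+\dots+T_n$ be a direct sum over $\KK$ with $T(0)=T$. Let $V_j^\vee\ot\KK=\bigoplus_lV_{j,l}^\vee$ be the corresponding decompositions. For $I\subseteq\{0,\dots,n\}$ put
\[
E_{j,I}=\lim\bigoplus_{l\in I}V_{j,l}^\vee .
\]
The dimensions of these spaces are additive in $I$. For slots $a\neq b$ we have $T(E_{a,I},E_{b,I^c},\dots)=0$. Call $I$ \emph{small} if $E_{j,I}\subseteq U^\perp$ for all $j$.

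We claim that $I$ or $I^c$ is small. The dimensions of the four spaces in the pairs $(E_{a,I},E_{b,I^c})$ and $(E_{a,I^c},E_{b,I})$ add up to at least $2u$. So Lemma~\ref{lem:orth} applies to one of the pairs. By symmetry we may assume $E_{a,I}\subseteq U^\perp$. Then $\dim E_{a,I^c}\geq u$, so $E_{a,I^c}\not\subseteq U^\perp$. The lemma now gives $E_{b',I}\subseteq U^\perp$ for every slot $b'\neq a$, which proves the claim.

Consequently $\dim E_{1,I}\leq c$ if $I$ is small, and $\dim E_{1,I}\geq u$ otherwise. Since $2c<u$, a union of two small sets is small. The full set is not small, so some singleton is not small. We may assume that it is $\{0\}$. Then $I=\{1,\dots,n\}$ is small.

The map $v\mapsto\partial_vT(t)$ is injective modulo $t$, because $T$ is concise. It sends $V_{j,l}^\vee$ onto $\partial_jT_l$. Therefore
\[
\lim\bigoplus_{l=1}^n\partial_jT_l=\{\partial_vT\mid v\in E_{j,I}\}\subseteq Q_j .
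\]
Choose a complement of $Y$ in $U$. Let $\pi$ set to zero the variables in this complement and the $x$-variables. As $\pi$ is the identity on $Q_j$, it is injective on $\bigoplus_{l\geq1}\partial_jT_l$ and does not change the limit of this space.

Put $H_l=\pi(T_l)$. The map $\pi$ commutes with derivatives in the $y$-variables, so $\partial_jH_l\subseteq\pi(\partial_jT_l)$. Thus $\sum_l\partial_jH_l$ is direct, and its limit lies in $Q_j$.

It remains to see that $H_l\neq0$. If $H_l=0$, then $\pi$ kills all the $y$-derivatives of $T_l$, so they vanish by injectivity. Then $T_l$ involves no $y$-variable, and $\pi(\partial_jT_l)=0$. This forces $T_l=0$, a contradiction.
\end{proof}

\begin{example}
The limit in (2) cannot be omitted. The space $Q=\an{y_1^{d-1},y_1^{d-2}y_2}$ is the limit of $\partial(y_1^d)\oplus\partial((y_1+ty_2)^d)$. However, the gradient space of every nonzero element of $Q^{(1)}=\an{y_1^d,y_1^{d-1}y_2}$ contains $y_1^{d-1}$.
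\end{example}

\begin{cor}\label{cor:ranks}
If $T\in\calD_{n+1}$, then there are nonzero $H_1,\dots,H_n\in S^\bd Y$ such that, for every $j$,
\[
\partial_jH_l\subseteq Q_j\quad\text{for all }l,\qquad\sum_l\dim\partial_jH_l\leq\dim Q_j .
\]
\end{cor}

\begin{proof}
Rescale the tensors in Theorem~\ref{thm:criterion}(2) so that they have nonzero values at $t=0$. The gradient spaces of these values lie in the limits of the gradient spaces.
\end{proof}

\begin{lem}\label{lem:centroid}
Let $F=\sum x_iq_i+G$ be a form as in \eqref{eq:shape}, and let $Q=\an{q_i}$. For $H\in Q^{(1)}$ define $X_H\colon V^\vee\to U^\perp$ by $\partial_{X_Hv}F=\partial_vH$. Then
\[
\Cen_F=\kk\oplus\{X_H\mid H\in Q^{(1)}\},
\]
and the second summand is an ideal of square zero.
\end{lem}

\begin{proof}
Under the bijection $\Cen_F\simeq(\partial F)^{(1)}$, the $X_H$ are exactly the elements with image in $U^\perp$. Their products vanish because $F(U^\perp,U^\perp,\dots)=0$.

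Every $X\in\Cen_F$ satisfies $F(\im X,\ker X,\dots)=0$. By Lemma~\ref{lem:orth}, its image or its kernel lies in $U^\perp$. Let $\prod_i(x-\theta_i)$ be the minimal polynomial of $X$. Suppose that every $X-\theta_i$ has kernel in $U^\perp$. Then the kernels of the partial products grow in dimension by at most $c$ at each step. So some partial product has a kernel of dimension in $(c,2c]$ and an image of dimension at least $u-2c>c$. This is impossible. Hence some $X-\theta_i$ has image in $U^\perp$.
\end{proof}

\section{From equations to linear systems of quadrics}

By Section~\ref{sec:core}, we need linear systems of quadrics in which either several members use independent variables, or every member uses more than half of the variables. Let $\calZ$ be the set of solvable systems of $s$ quadrics in $N$ variables.

\begin{prop}\label{prop:quadrics}
Fix $r\geq2$. There are integers $\lambda\geq2$ and $\rho>4\lambda$ with $\rho=O(s^2N^{4r-4})$, a space $Y_0$ of dimension $\rho$, and explicit maps $f\mapsto h^f_1,\dots,h^f_\lambda\in S^2Y_0$, such that the span $\calL_f$ of these quadrics has the following properties.
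\begin{enumerate}
\item For every $f$, we have $\dim\calL_f=\lambda$, and each nonzero element of $\calL_f$ has rank greater than $\lambda$.
\item If $f\notin\calZ$, then each nonzero element of $\calL_f$ has rank at least $3\rho/4$.
\item For $f$ in a dense subset of $\calZ$, there are $h_1,\dots,h_r\in\calL_f$ of rank $\rho/r$ such that $Y_0=L(h_1)\oplus\dots\oplus L(h_r)$.
\end{enumerate}
\end{prop}

We need two lemmas. Let $S=\kk[\xi_1,\dots,\xi_N]$. For $\varphi\in S_{2r}^\vee$, define a block diagonal matrix $M_f(\varphi)$ as follows. Its first block is the catalecticant $(\varphi(\mu\mu'))$, indexed by the monomials $\mu,\mu'$ of degree $r$. It has one further block $\varphi(\mu f_i)\,\mathrm{Id}_r$ for each $i$ and each monomial $\mu$ of degree $2r-2$. Let $\kappa$ be the size of $M_f(\varphi)$. Then
\[
\kappa\leq(r+1)sN^{2r-2},\qquad\dim S_{2r}\leq\kappa^2 .
\]
The map $\varphi\mapsto M_f(\varphi)$ is injective, and it depends affine-linearly on $f$.

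\begin{lem}\label{lem:gap}
If $f\notin\calZ$ and $\varphi\neq0$, then $\rk M_f(\varphi)\geq r$.
\end{lem}

\begin{proof}
We may assume that all the scalar blocks vanish. Then the ideal $I=(f_1,\dots,f_s)$ lies in the apolar ideal $\Ann(\varphi)$. Let $\chi$ be the Hilbert function of $S/\Ann(\varphi)$. It is positive in degrees up to $2r$, and $\chi(r)$ is the rank of the catalecticant. Suppose that $\chi(r)\leq r$.

Macaulay's bound \cite[Theorem~4.2.10]{BH} says that $\chi(i)\leq i$ implies $\chi(i+1)\leq\chi(i)$. Hence $r\geq\chi(r)\geq\dots\geq\chi(2r)\geq1$. So $\chi(i)=\chi(i+1)\leq i$ for some $r\leq i<2r$.

Let $I'$ be generated by $\Ann(\varphi)_i$. By Macaulay's bound again, $S/I'$ has dimension $\chi(i)$ in degrees $i$ and $i+1$. By Gotzmann's persistence theorem \cite[Theorem~4.3.3]{BH}, it has this dimension in all higher degrees. So $I'$ has a zero in $\PP^{N-1}$. Since $I_i\subseteq I'$ and $i\geq2$, this point is a zero of $f$, a contradiction.
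\end{proof}

\begin{lem}\label{lem:wronski}
Let $P\in\kk[\sigma,\tau]$ have a coefficient matrix of rank at least $r$. Then the determinant of $W_P=(\partial_\sigma^a\partial_\tau^bP)_{0\leq a,b<r}$ is a nonzero polynomial.
\end{lem}

\begin{proof}
Write $P=\sum_ig_i(\sigma)g_i'(\tau)$ with at least $r$ terms, where the $g_i$ have distinct degrees and the $g_i'$ are linearly independent. The Cauchy--Binet formula gives
\[
\det W_P=\sum_{|I|=r}\Wr(g_I)(\sigma)\,\Wr(g'_I)(\tau),
\]
where $\Wr$ is the Wronskian. All these Wronskians are nonzero, and $\Wr(g_I)$ has degree $\sum_{i\in I}\deg g_i-\binom r2$. Exactly one $I$ maximises this degree, so the sum is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadrics}]
Put $J=8r^2\kappa$, $\rho=2rJ^2$ and $\lambda=r\dim S_{2r}$. Then $J^2>4\lambda$, so $\rho>4\lambda$. For $\boldsymbol\varphi=(\varphi_1,\dots,\varphi_r)\in(S_{2r}^\vee)^r$ define
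\[
P=\sum_{l=1}^r(\sigma\tau)^{(l-1)\kappa}\sum_{a,b=0}^{\kappa-1}M_f(\varphi_l)_{ab}\,\sigma^a\tau^b,
\qquad
h_{\boldsymbol\varphi}=\sum_{\sigma,\tau=1}^J\ \sum_{a,b=0}^{r-1}W_P(\sigma,\tau)_{ab}\;y_{\sigma,\tau,a}\,y'_{\sigma,\tau,b}.
\]
The $\rho$ variables $y,y'$ span $Y_0$. The quadrics $h_i^f$ are the $h_{\boldsymbol\varphi}$ for $\boldsymbol\varphi$ in the basis dual to the monomials. They are explicit, and
\[
\rk h_{\boldsymbol\varphi}=2\sum_{\sigma,\tau}\rk W_P(\sigma,\tau).
\]

Let $\boldsymbol\varphi\neq0$. Then $P\neq0$, and both $P$ and $\det W_P$ have degree less than $2r^2\kappa=J/4$. By the Schwartz--Zippel lemma, a nonzero polynomial of such degree vanishes at no more than a quarter of the grid $\{1,\dots,J\}^2$. Applied to $P$, this gives $\rk h_{\boldsymbol\varphi}\geq3J^2/2>\lambda$, which proves (1). If $f\notin\calZ$, then $\det W_P\neq0$ by Lemmas~\ref{lem:gap} and~\ref{lem:wronski}. This gives $\rk h_{\boldsymbol\varphi}\geq3\rho/4$, which proves (2).

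Now let $\xi$ be a zero of $f$. Let $h_l$ correspond to the tuple with evaluation at $\xi$ in position $l$ and zeros elsewhere. Number the monomials of degree $r$ as $\mu_0,\mu_1,\dots$, and put $g(\sigma)=\sum_a\mu_a(\xi)\sigma^a$. The polynomial attached to $h_l$ is $g_l(\sigma)g_l(\tau)$, where $g_l=\sigma^{(l-1)\kappa}g$. Hence
\[
h_l=\sum_{\sigma,\tau}\Bigl(\sum_ag_l^{(a)}(\sigma)\,y_{\sigma,\tau,a}\Bigr)\Bigl(\sum_bg_l^{(b)}(\tau)\,y'_{\sigma,\tau,b}\Bigr).
\]
The Wronskian of $g_1,\dots,g_r$ is $g^r$ times a nonzero monomial. So if $g(1),\dots,g(J)$ are nonzero, then the linear forms in brackets, for all $l,\sigma,\tau$, are a basis of $Y_0$. This holds for general $\xi$. The pairs $(f,[\xi])$ with $f(\xi)=0$ form a vector bundle over $\PP^{N-1}$ which maps onto $\calZ$. This proves (3).
\end{proof}

\section{Arbitrary formats}\label{sec:formats}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
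Apply Proposition~\ref{prop:quadrics} with $r=n-1$. Add a variable $b$ and put
\[
Q=b^{d-2}Y_0\oplus b^{d-3}\calL_f .
\]
This space has an explicit basis $q_1,\dots,q_c$, where $c=\rho+\lambda$. Choose $Y\supseteq Y_0\oplus\an b$ of dimension $c$, and any $u\geq8c+5$. With $G_0$ as in Lemma~\ref{lem:exists}, put
\[
F_f=\sum_{i=1}^cx_iq_i+G_0,\qquad m=u+c .
\]
Let $T_f$ be $F_f$ regarded in the format $\bd$. It has the shape \eqref{eq:shape}, with each $Q_j$ a copy of $Q$. In particular, it is concise.

We first show that $Q^{(1)}=b^{d-2}\calL_f$. The inclusion $\supseteq$ is clear. Since $Q$ is graded by the degree in $Y_0$, it suffices to consider $b^{d-k}h\in Q^{(1)}$ with $0\neq h\in S^kY_0$. The space $Q$ lives in degrees one and two. So the derivatives force either $k=2$ and $h\in\calL_f$, or $k=d=3$ and $\partial h\subseteq\calL_f$. In the second case $h$ has at most $\lambda$ essential variables, so its derivatives have rank at most $\lambda$. This contradicts Proposition~\ref{prop:quadrics}(1).

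By Lemma~\ref{lem:centroid}, the centroid of $T_f$ is therefore $\kk\oplus\kk^\lambda$, with radical of square zero, for every $f$.

(1)$\Rightarrow$(2). The set of $f$ with $F_f\in\calD_n$ is closed. So we may assume that $f$ is as in Proposition~\ref{prop:quadrics}(3). The spaces
\[
\partial(b^{d-2}h_l)=b^{d-2}L(h_l)\oplus\an{b^{d-3}h_l},\qquad l=1,\dots,n-1,
\]
lie in $Q$, and their sum is direct. Theorem~\ref{thm:criterion} gives $F_f\in\calD_n$, hence $T_f\in\calD_n$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Corollary~\ref{cor:ranks} gives nonzero tensors $H_1,H_2\in Y^{\ot d}$ whose contractions in every slot lie in $Q$, with
\[
\dim\partial_1H_1+\dim\partial_1H_2\leq\rho+\lambda .
\]
As $Q\subseteq S^{d-1}Y$, each $H_l$ is invariant under all permutations of the slots that fix some slot. These generate the symmetric group, since $d\geq3$. So $H_l$ is a form in $Q^{(1)}$, say $H_l=b^{d-2}h_l$, and $\dim\partial_1H_l=\rk h_l+1$. If $f$ were not solvable, we would get $3\rho/2+2\leq\rho+\lambda$. This contradicts $\rho>4\lambda$.
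\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Let $\alpha_1,\dots,\alpha_k$ be integers. The quadrics $\xi_i^2-\xi_0^2$, for $1\leq i\leq k$, and $\xi_0\sum_i\alpha_i\xi_i$ have a common zero if and only if $\sum\pm\alpha_i=0$ for some choice of signs. This is the NP-complete partition problem~\cite{Karp}. Now apply Theorem~\ref{thm:main}.

(2) Take $s=N$, with $N$ as large as Theorem~\ref{thm:main} allows for the given $m$. Then $N\geq\eps m^{1/(4n-6)}$. The set $\calZ$ is an irreducible hypersurface of degree $N2^{N-1}$ \cite[Chapter~13]{GKZ}. A general $f\in\calZ$ and a general system $f$ must give different vanishing patterns of the $E_i(T_f)$. So some $E_i(T_f)$ is a nonzero polynomial in $f$ which vanishes on $\calZ$. Its degree is at least $N2^{N-1}$, and it is at most $\deg E_i$.
\end{proof}

\section{The smallest possible centroid}\label{sec:small}

In this section $d\geq6$, and we prove Theorem~\ref{thm:small}. The idea is as follows. The space $Q^{(1)}$ will be a fixed pencil whose members have heavily overlapping gradient spaces. To separate two of them, both must be perturbed by terms that the centroid does not see. Those terms come from $\calL_f$, and two of them fit into $Q$ only when $f$ is solvable.

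\subsection{The construction}
Apply Proposition~\ref{prop:quadrics} with $r=2$, and put $\gamma=2\lambda+1\geq5$. Besides $Y_0$, we use variables $b_1,b_2$ and the spaces
\[
W=\an{w_1,\dots,w_\gamma},\qquad A=\an{a_{l,\alpha}\mid l=1,2,\ \alpha=1,\dots,2\gamma}.
\]
Let $g=w_1^{d-3}+\dots+w_\gamma^{d-3}$. This form is irreducible and concise in $W$. Choose $2\gamma$ distinct monomials $w_iw_j$ with $i<j$. Let $\mu_1,\dots,\mu_{2\gamma}$ be their products with $g$, and let $M=\an{\mu_\alpha}$. Then
\begin{equation}\label{eq:inj}
\partial_v\text{ is injective on }M\text{ for every }0\neq v\in W^\vee .
\end{equation}
Indeed, if $\partial_v$ kills a nonzero polynomial, then it kills all of its factors.

Put $I_1=\{1,\dots,\gamma\}$ and $I_2=\{\gamma+1,\dots,2\gamma\}$. Define
\[
B_l=\sum_{\alpha=1}^{2\gamma}a_{l,\alpha}\mu_\alpha\quad(l=1,2),\qquad A'=\an{a_{l,\alpha}\mid l=1,2,\ \alpha\in I_l}.
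\]
Let $Q$ be the direct sum of the following spaces, which are indexed by their bidegree in $(b_1,b_2)$:
\begin{gather*}
Q_{00}=\partial B_1+\partial B_2,\qquad
Q_{11}=w_1^{d-5}b_1b_2\,\calL_f,\qquad
Q_{20}=w_1^{d-5}b_1^2\,\calL_f,\\
Q_{21}=w_1^{d-5}b_1^2b_2\,Y_0,\qquad
Q_{22}=w_1^{d-6}b_1^2b_2^2\,A'.
\end{gather*}
The space $Q_{00}$ is the direct sum of $M$ and the spaces of $W$-derivatives of $B_1$ and $B_2$. So
\begin{equation}\label{eq:dimQ}
\dim Q_{00}=4\gamma,\qquad c:=\dim Q=6\gamma+2\lambda+\rho .
\end{equation}
We have used at most $c$ variables, and we let $Y$ be a space of dimension $c$ containing them. Take the evident explicit basis $(q_i)$ of $Q$. Put $F_f=\sum x_iq_i+G_0$, with $u=8c+5$.

A nonzero member of the pencil $\an{B_1,B_2}$ has the form $B=\sum_\alpha a_\alpha\mu_\alpha$, where $a_\alpha=\theta_1a_{1,\alpha}+\theta_2a_{2,\alpha}$. It satisfies
\begin{equation}\label{eq:LB}
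L(B)=W\oplus\an{a_\alpha},\qquad\dim L(B)=\dim\partial B=3\gamma,\qquad\dim(L(B)\cap A')\leq\gamma .
\end{equation}

\begin{lem}\label{lem:pencil}
For every $f$ we have $Q^{(1)}=\an{B_1,B_2}$.
\end{lem}

\begin{proof}
It suffices to consider $0\neq E\in Q^{(1)}$ of a single bidegree $(i,j)$. Its $b$-derivatives lie in $Q$. This leaves the bidegrees $(0,0)$, $(1,0)$, $(0,1)$, $(3,0)$ and $(2,1)$.

The space $Q$ has nothing in bidegrees $(1,0)$, $(0,1)$ and $(3,0)$. In these cases $E$ would involve only $b_1,b_2$, which is impossible as $d>3$. In bidegree $(2,1)$, the $b_2$-derivative gives $E=w_1^{d-5}b_1^2b_2h$ with $0\neq h\in\calL_f$. Then $\partial E/\partial w_1\notin Q_{21}$, a contradiction.

So $E\in Q_{00}^{(1)}$, and $E$ involves only $W$ and $A$. We may assume that $E$ is homogeneous in the $a_{1,\bullet}$ and in the $a_{2,\bullet}$. Recall that $Q_{00}$ has degree at most one in $A$. If $E$ has degree at least two in $A$, then its $W$-derivatives vanish. So $E\in S^dA$, which is again impossible.

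Suppose that $E$ has degree zero in $A$, so that $\partial E\subseteq M$. By Euler's formula $E=gE'$. Then $g$ divides $E'\,\partial g/\partial w_1$, so $g^2$ divides $E$. This forces $d=6$ and $E\in\an{g^2}$. But $\partial g^2/\partial w_1=6w_1^2g\notin M$.

Finally, let $E=\sum_\alpha a_{l,\alpha}\psi(\mu_\alpha)$ with $\psi\in\End(M)$. After subtracting a multiple of $B_l$, we may assume that $\psi(\mu)=0$ for some $0\neq\mu\in M$. For each $v\in W^\vee$ there is $v'\in W^\vee$ with $\partial_vE=\partial_{v'}B_l$. This means that $\partial_v\psi=\partial_{v'}$ on $M$. Evaluating at $\mu$ and using \eqref{eq:inj}, we get $v'=0$. So all the $W$-derivatives of $E$ vanish, and $E=0$.
\end{proof}

By Lemma~\ref{lem:centroid}, $\Cen_{F_f}=\an{1,X_{B_1},X_{B_2}}\simeq\kk[x,y]/(x,y)^2$. The operators $X_{B_l}$ do not depend on $f$, since the basis of $Q_{00}$ does not.

\subsection{Solvable systems}

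\begin{prop}\label{prop:yes}
If $f$ is solvable, then $F_f\in\calD_3$.
\end{prop}

\begin{proof}
By closedness, we may assume that there are $h_1,h_2$ as in Proposition~\ref{prop:quadrics}(3). For $l=1,2$ put
\[
H_l=B_l+t\,w_1^{d-5}b_1^2b_2\,h_l+t^2w_1^{d-6}b_1^2b_2^2\sum_{\alpha\in I_l}a_{l,\alpha}^2 .
\]
The $W$-derivatives of $H_l$ reduce to those of $B_l$. After division by $t$, the derivatives in $b_1$, $b_2$ and $Y_0$ reduce to
\[
2w_1^{d-5}b_1b_2h_l,\qquad w_1^{d-5}b_1^2h_l,\qquad w_1^{d-5}b_1^2b_2L(h_l).
\]
For $\alpha\in I_l$, the two derivatives $\partial H_1/\partial a_{1,\alpha}$ and $\partial H_2/\partial a_{2,\alpha}$ have the same span as
\[
\mu_\alpha\qquad\text{and}\qquad w_1^{d-6}b_1^2b_2^2\,a_{l,\alpha}.
\]
All these reductions lie in $Q$ and are linearly independent. So $\partial H_1+\partial H_2$ is direct, and its limit lies in $Q$. Theorem~\ref{thm:criterion} applies.
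\end{proof}

\subsection{Unsolvable systems}
We have to control arbitrary families. The first lemma extracts the next term of a family which loses essential variables in the limit, as in the construction of complete collineations.

\begin{lem}\label{lem:second}
Let $H\in S^dY\ot R$ have reduction $B\neq0$, and suppose that $\dim\partial H>\dim\partial B$. Then there is $E\in S^dY$ such that $\partial_vE\in\lim\partial H$ for all $v\in L(B)^\perp$, and $\partial_vE\notin\partial B$ for some $v\in L(B)^\perp$.
\end{lem}

\begin{proof}
Choose decompositions $Y^\vee=L(B)^\perp\oplus C$ and $S^{d-1}Y=\partial B\oplus D$. The map sending $v\in C\ot R$ to the $\partial B$-component of $\partial_vH$ is invertible modulo $t$, hence invertible. So there is an automorphism $\phi\equiv\mathrm{id}\pmod t$ of $Y^\vee\ot R$, equal to the identity on $C$, such that $\partial_{\phi v}H\in D\ot R$ for all $v\in L(B)^\perp$.

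Write $H\circ\phi=H'+H''$. Here $H'\in S^dL(B)\ot R$, and every monomial of $H''$ contains a variable from $C^\perp$. We have $H''\neq0$, because $H$ has more essential variables than $B$. Let $t^kE$ be the lowest term of $H''$.

For $v\in L(B)^\perp$ we have $\partial_{\phi v}H=(\partial_vH'')\circ\phi^{-1}$. So $t^{-k}\partial_{\phi v}H$ reduces to $\partial_vE$, which therefore lies in $D\cap\lim\partial H$. It is nonzero for some such $v$, by the choice of $H''$.
\end{proof}

\begin{lem}\label{lem:relative}
Let $0\neq B\in\an{B_1,B_2}$. Let $E\in S^dY$ satisfy $\partial_vE\in Q$ for all $v\in L(B)^\perp$. If none of these derivatives has a nonzero component in $Q_{11}\oplus Q_{20}$, then all of them lie in $\partial B$.
\end{lem}

\begin{proof}
The derivatives of $E$ in $b_1$ and $b_2$ are among those considered. So they have only the bidegrees $(0,0)$, $(2,1)$ and $(2,2)$, whose total degrees are distinct. Hence $E$ has no component of bidegree $(i,j)$ with $i,j>0$. It follows that $E$ has degree at most one in $b_1,b_2$. So $\partial_vE\in Q_{00}$ for all $v\in L(B)^\perp$.

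Suppose that $p=\partial_vE\notin\partial B$ for such a $v$. Complete $B$ to a basis $B,B'$ of the pencil, with $B'=\sum a'_\alpha\mu_\alpha$. Then $p\equiv\partial_{v''}B'$ modulo $\partial B$, for some $0\neq v''\in W^\vee$. The derivatives of $p$ along $L(B)^\perp$ include those in the variables $a'_\alpha$. These span $\partial_{v''}M$, which has dimension $2\gamma$ by \eqref{eq:inj}.

On the other hand, for $v'\in L(B)^\perp$ we have $\partial_{v'}p=\partial_v(\partial_{v'}E)\in\partial_vQ_{00}$. As $\partial_v$ kills $\partial B$, this space has dimension at most $4\gamma-3\gamma=\gamma$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:no}
If $f$ is not solvable, then $F_f\notin\calD_3$.
\end{prop}

\begin{proof}
Suppose that $F_f\in\calD_3$. Take $H_1,H_2$ as in Theorem~\ref{thm:criterion}, rescaled to have nonzero reductions. By Lemma~\ref{lem:pencil}, these reductions lie in the pencil. Put
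\[
L_l=\lim L(H_l),\qquad m_l=\dim L_l=\dim\partial H_l,\qquad Q'=\lim(\partial H_1\oplus\partial H_2)\subseteq Q .
\]
Then $L(H_l(0))\subseteq L_l$, $\lim\partial H_l\subseteq S^{d-1}L_l$ and $\dim Q'=m_1+m_2$. In particular, $m_l\geq3\gamma$.

\emph{Case 1: $m_1>3\gamma$ and $m_2>3\gamma$.} By Lemmas~\ref{lem:second} and~\ref{lem:relative}, the space $\lim\partial H_l$ contains an element $p$ with a nonzero component $w_1^{d-5}b_1b_2h$ or $w_1^{d-5}b_1^2h$, where $h\in\calL_f$. Accordingly, apply to $p$ the operator
\[
\partial_{w_1}^{d-5}\partial_{b_1}\partial_{b_2}\partial_y\qquad\text{or}\qquad\partial_{w_1}^{d-5}\partial_{b_1}^2\partial_y,
\]
with $y$ running over the variables of $Y_0$. The result lies in $L_l$. Modulo $\an{b_1,b_2}$, it is a nonzero multiple of $\partial_yh$. Since $L(H_l(0))\subseteq W\oplus A$, we get
\[
m_l\geq3\gamma+\rk h\geq3\gamma+3\rho/4 .
\]
By \eqref{eq:dimQ}, this gives $6\gamma+3\rho/2\leq6\gamma+2\lambda+\rho$, contradicting $\rho>4\lambda$.

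\emph{Case 2: one of the $m_l$, say $m_2$, equals $3\gamma$.} Then $L_2=L(H_2(0))$, so $\partial_{b_1}\in L_2^\perp$. Products of an element of $L(H_1)^\perp$ and an element of $L(H_2)^\perp$ annihilate $\partial H_1\oplus\partial H_2$. In the limit, $L_1^\perp\cdot L_2^\perp$ annihilates $Q'$. Hence $\partial_{b_1}p\in S^{d-2}L_1$ for every $p\in Q'$.

Consider an element
\[
p=w_1^{d-5}b_1^2b_2\,\eta+w_1^{d-6}b_1^2b_2^2\,a,\qquad\eta\in Y_0,\quad a\in A',
\]
of $Q'\cap(Q_{21}\oplus Q_{22})$. Apply $\partial_{w_1}^{d-5}\partial_{b_1}\partial_{b_2}$ and $\partial_{w_1}^{d-6}\partial_{b_1}\partial_{b_2}^2$ to $\partial_{b_1}p$. This shows that $\eta\in L_1$ and $a\in L_1$. Therefore
\[
\dim\bigl(Q'\cap(Q_{21}\oplus Q_{22})\bigr)\leq\dim\bigl(L_1\cap(Y_0\oplus A')\bigr)\leq m_1-2\gamma .
\]
The last inequality holds because, by \eqref{eq:LB}, the space $L_1$ contains a subspace of dimension $3\gamma$ which meets $Y_0\oplus A'$ in dimension at most $\gamma$.

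The codimension of $Q_{21}\oplus Q_{22}$ in $Q$ is $4\gamma+2\lambda$. So the left-hand side is at least $m_1+3\gamma-(4\gamma+2\lambda)$. We obtain $\gamma\leq2\lambda$, contrary to the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The case $n=3$ follows from Lemma~\ref{lem:pencil} and Propositions~\ref{prop:yes} and~\ref{prop:no}. The number of variables is $9c+5=O(s^2N^4)$.

For $n>3$, let $F'$ be the sum of $F_f$ and the $d$-th powers of $n-3$ new variables. Its centroid is $\Cen_{F_f}\times\kk^{n-3}$, which has dimension $n$ and does not depend on $f$. If $F_f\in\calD_3$, then $F'\in\calD_n$.

Conversely, let $F'(t)$ be a direct sum with $n$ summands over $\KK$, with $F'(0)=F'$. The $n$ projections onto the summands span an algebra $\KK^n$. Let $\Lambda$ consist of the elements of this algebra whose entries lie in $R$. It is a free $R$-algebra of rank $n$, and $\Lambda/t\Lambda$ embeds in $\Cen_{F'}$. The dimensions agree, so $\Lambda/t\Lambda=\Cen_{F'}$.

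As $R$ is complete, the unit of the factor $\Cen_{F_f}$ lifts to an idempotent $\epsilon\in\Lambda$. The algebra $\epsilon\Lambda$ has rank three, so $\epsilon$ is a sum of three of the projections. Restrict $F'(t)$ to the image of $\epsilon$, which is a free $R$-module. We get a direct sum with three summands whose reduction is $F_f$. Hence $F_f\in\calD_3$.
\end{proof}

\end{document}
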